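\documentclass[12pt,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\tang}{\mathcal{T}_\star}
\newcommand{\HT}{\bm{H}_{\tang}}
\newcommand{\HTp}{\bm{H}_{\tang^\perp}}
\newcommand{\xs}{\bm{x}_\star}
\newcommand{\Xs}{\bm{X}_\star}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\mathrm{op}}

\title{A Short Proof of Dimension-Free Stability for Phase Retrieval from Coded Diffraction Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
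Phase retrieval from coded diffraction patterns (CDPs) is difficult to analyze because all Fourier intensities in a pattern share one random mask. Let $\cA$ be the lifted operator of $L$ masks, and let $\Xs=\xs\xs^*$ for a fixed unit vector $\xs\in\bbC^n$. Cai, Jin, Wu, and Xia proved that, for $L\asymp\log n$, the operator $\cA$ is a lower isometry on $\{\bm X-\Xs:\bm X\succeq\bm0\}$ up to a factor $\log^2(2n)$. Their proof combines chaining for chaos processes, adaptive row erasure, and a golfing scheme. We give a short proof that uses none of these tools and removes the logarithmic factor: if $L\gtrsim\log n$, then, with probability at least $1-e^{-cL}$,
\[
\|\bm X-\Xs\|_*\lesssim\frac{\|\cA(\bm X-\Xs)\|_1}{nL}
\qquad\text{for all }\bm X\succeq\bm0.
\]
The only nonelementary input is the matrix Hoeffding inequality. The main step shows that the large masked Fourier coefficients of every unit vector carry little energy. It is proved by adding the coordinates of the vector in decreasing order of magnitude and deleting one direction from each increment.
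\end{abstract}

\section{Introduction}
\label{sec:intro}

In phase retrieval, a signal $\xs\in\bbC^n$ is to be reconstructed from intensities
\begin{equation}
y_i=|\bm a_i^*\xs|^2+e_i,\qquad i=1,\ldots,m,
\label{eq:model}
\end{equation}
with known vectors $\bm a_i$ and unknown errors $e_i$; see~\cite{shechtman2015} for its role in imaging. The intensities are linear in $\Xs=\xs\xs^*$, so \eqref{eq:model} reads $\bm y=\cA(\Xs)+\bm e$. PhaseLift~\cite{candes2013} searches for a positive semidefinite (PSD) matrix that fits these data. It is stable as soon as
\begin{equation}
\|\bm X-\Xs\|_F\lesssim\frac{\|\cA(\bm X-\Xs)\|_2}{\sqrt m}
\qquad\text{for all }\bm X\succeq\bm0.
\label{eq:goal}
\end{equation}
For independent Gaussian vectors, Cand\`es and Li~\cite{candes2014} obtained this stability from $m\asymp n$ measurements. Their argument is brief. It combines $\ell_1$ estimates for $\cA$ with a dual certificate given by an explicit formula.

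Coded diffraction patterns (CDPs) are closer to optical experiments. The signal is multiplied by each of $L$ random masks, and the $n$ Fourier intensities of each product are recorded. Exact recovery was proved with $O(\log^4n)$ masks by Cand\`es, Li, and Soltanolkotabi~\cite{candes2015}, with $O(\log^2n)$ masks by Gross, Krahmer, and Kueng~\cite{gross2017}, and with the optimal $O(\log n)$ masks by Huang and Li~\cite{huangli2026}. Cai, Jin, Wu, and Xia~\cite{cai2026} then established \eqref{eq:goal} for $L\asymp\log n$ with an extra factor $\log^2(2n)$, and asked whether that factor can be removed. Table~\ref{tab:comparison} lists the resulting guarantees.

\begin{table}[t]
\centering
\caption{Recovery guarantees for PhaseLift-type programs. For CDPs, $m=nL$.}
\label{tab:comparison}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\toprule
Reference & Model & Sampling & Frobenius error\\
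\midrule
\cite{candes2014} & Gaussian & $m=O(n)$ & $\|\bm e\|_1/m$\\
\cite{huangwen2026} & CDP & $L=O(\log^2n)$ & $(\|\bm e\|_2\log n/\sqrt m)^{1/2}$\\
\cite{huangli2026} & CDP & $L=O(\log n)$ & exact recovery for $\bm e=\bm0$\\
\cite{cai2026} & CDP & $L=O(\log n)$ & $\log^2(2n)\,\|\bm e\|_2/\sqrt m$\\
\midrule
\textbf{This paper} & CDP & $L=O(\log n)$ & $\|\bm e\|_1/m\le\|\bm e\|_2/\sqrt m$\\
\bottomrule
\end{tabular}
\end{table}

The CDP proofs are much longer than the Gaussian one, largely because they bound $\cA$ from below on the tangent space at $\Xs$ only in $\ell_2$. The proof in~\cite{cai2026}, which is the only earlier proof of the lower isometry that we know, compensates by erasing an adaptively chosen set of rows. It controls all such sets through the chaining theorem of Krahmer, Mendelson, and Rauhut~\cite{krahmer2014}, a tool also used in the later work~\cite{huangwang2026}. Chaining costs logarithmic factors. The certificate must therefore have an error that tends to zero with $n$, and it is built by an adaptive golfing scheme based on~\cite{huangli2026}.

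We prove the $\ell_1$ tangent bound itself, with a constant independent of $n$. It follows from a uniform bound on the energy of the large coefficients $\bm a_i^*\bm h$ (Proposition~\ref{prop:tail}), whose proof uses only orthogonality, a scalar moment estimate, and a union bound. A certificate of constant accuracy is then enough, and the argument of Cand\`es and Li carries over to CDPs. With $L\asymp\log n$ masks we obtain the following, with high probability.
\begin{itemize}
\item \emph{Uniform lower isometry.} The bound \eqref{eq:goal} holds with no logarithmic loss (Theorem~\ref{thm:main}). This contains the main theorem of~\cite{cai2026} and answers the question above.
\item \emph{Convex recovery.} PhaseLift-type programs attain the Gaussian error rate (Corollary~\ref{cor:convex}). The noiseless case gives a new proof of the optimal mask complexity in~\cite{huangli2026}.
\item \emph{Benign landscape.} The factor width $O(\log^5n)$ required in~\cite{cai2026} drops to $O(\log n)$ (Corollary~\ref{cor:landscape}).
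\end{itemize}

Section~\ref{sec:prelim} describes the model, and Section~\ref{sec:results} states the results. Section~\ref{sec:proof} derives the main theorem from two propositions. The first, the tail bound, is proved in Section~\ref{sec:tail}. The second, a standard concentration estimate that supplies the certificate, is proved in Section~\ref{sec:certificate}. Section~\ref{sec:discussion} contains closing remarks.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Coded Diffraction Model}

Let $\bm F=[\bm f_0,\ldots,\bm f_{n-1}]$ be the discrete Fourier matrix, scaled so that $|F_{jk}|=1$ and $\bm F\bm F^*=n\bm I$. For $1\le\ell\le L$, the $\ell$-th mask is $\bm D_\ell=\operatorname{diag}(d_{\ell,0},\ldots,d_{\ell,n-1})$. We work throughout under the same hypothesis as~\cite{cai2026}.

\begin{assumption}[Bounded CDP masks]
\label{ass:mask}
The entries $d_{\ell,j}$ are independent copies of a complex random variable $d$ with
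\[
d\stackrel{\mathrm d}{=}-d,\qquad \bbE d=\bbE d^2=0,\qquad \bbE|d|^2=1,\qquad \bbE|d|^4=2,\qquad |d|\le M.
\]
\end{assumption}

In particular, $M\ge1$. Put $m=nL$ and index the measurements by $i=(\ell,k)$. For Hermitian $\bm H$, define
\[
\bm a_{\ell k}=\bm D_\ell^*\bm f_k,\qquad
\bm A_i=\bm a_i\bm a_i^*,\qquad
[\cA(\bm H)]_i=\langle\bm A_i,\bm H\rangle=\bm a_i^*\bm H\bm a_i.
\]
Parseval's identity gives, for each mask,
\begin{equation}
\frac1n\sum_{k=0}^{n-1}\bm A_{\ell k}=\bm D_\ell^*\bm D_\ell\preceq M^2\bm I.
\label{eq:parseval}
\end{equation}
We also need the following form of Khintchine's inequality.

\begin{lemma}[Scalar moments]
\label{lem:moments}
Let $S=\sum_j c_jd_j$, where the $d_j$ are independent copies of $d$ and the complex numbers $c_j$ satisfy $\sum_j|c_j|^2\le1$. Then
\[
\bbE|S|^8\le105M^8,\qquad \bbE\exp\bigl(|S|^2/(4M^2)\bigr)\le\sqrt2.
\]
\end{lemma}

\begin{proof}
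By symmetry, we may multiply each $d_j$ by an independent random sign. For an integer $\nu\ge1$, expand $\bbE S^\nu\overline S^{\,\nu}$. The mean of each monomial in the signs is nonnegative and at most the mean of the same monomial in independent real standard Gaussians $g_j$. Hence
\[
\bbE|S|^{2\nu}\le\bbE\Bigl(M\sum_j|c_j|g_j\Bigr)^{2\nu}\le M^{2\nu}\,\bbE g_1^{2\nu}.
\]
Now use $\bbE g_1^8=105$ and $\bbE e^{g_1^2/4}=\sqrt2$.
\end{proof}

\subsection{Notation}

The unit vector $\xs$ is fixed before the masks are drawn. We write $\Xs=\xs\xs^*$ and
\[
\tang=\{\xs\bm h^*+\bm h\xs^*:\bm h\in\bbC^n\}.
\]
If $\bm X\succeq\bm0$, then $\bm H=\bm X-\Xs$ splits as
\begin{equation}
\bm H=\HT+\HTp,\qquad \HT\in\tang,\qquad
\HTp=(\bm I-\Xs)\bm X(\bm I-\Xs)\succeq\bm0.
\label{eq:split}
\end{equation}
The nuclear, Frobenius, and operator norms are $\|\cdot\|_*$, $\|\cdot\|_F$, and $\|\cdot\|_{\op}$. We set $t_+=\max\{t,0\}$. Implicit constants may depend on $M$. Numerical constants are displayed so that they can be checked, and they have not been optimized.

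\section{Main Results}
\label{sec:results}

\subsection{Uniform Lower Isometry}

\begin{theorem}[Dimension-free lower isometry]
\label{thm:main}
There are constants $C,c,\kappa>0$, depending only on $M$, with the following property. If $n\ge2$ and $L\ge C\log n$, then, with probability at least $1-e^{-cL}$, every $\bm X\succeq\bm0$ satisfies
\begin{equation}
\frac1m\|\cA(\bm X-\Xs)\|_1\ge\kappa\|\bm X-\Xs\|_*,
\label{eq:main}
\end{equation}
and consequently
\begin{equation}
\frac1m\|\cA(\bm X-\Xs)\|_2^2\ge\kappa^2\|\bm X-\Xs\|_F^2.
\label{eq:main-l2}
\end{equation}
\end{theorem}

The main theorem of~\cite[Section~III-A]{cai2026} asserts \eqref{eq:main-l2} with a constant multiple of $\log^{-4}(2n)$ in place of $\kappa^2$. It assumes $n\gtrsim\log^4(2n)$ and $C_1\log n\le L\le C_2\log n$, and its failure probability is $O(n^{-\omega})$ for a prescribed $\omega\ge1$. That statement follows from Theorem~\ref{thm:main} with $C_1=\max\{C,\omega/c\}$ and any $C_2>C_1$.

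The order of \eqref{eq:main} is optimal. Indeed, applying \eqref{eq:parseval} to the positive and negative parts of a Hermitian matrix $\bm H$ gives the deterministic bound
\begin{equation}
\frac1m\|\cA(\bm H)\|_1\le M^2\|\bm H\|_*.
\label{eq:upper}
\end{equation}

\subsection{Consequences for Convex and Nonconvex Recovery}

The next two corollaries are deduced from the lower isometry as in~\cite{cai2026}. They play no part in the proof of Theorem~\ref{thm:main}.

\begin{corollary}[Stable convex recovery]
\label{cor:convex}
On the event of Theorem~\ref{thm:main}, let $\bm y=\cA(\Xs)+\bm e$ with $\bm e$ arbitrary. Then every $\widehat{\bm X}\succeq\bm0$ satisfies
\[
\|\widehat{\bm X}-\Xs\|_*\le\frac{\|\cA(\widehat{\bm X})-\bm y\|_1+\|\bm e\|_1}{\kappa m}.
\]
If $\|\cA(\widehat{\bm X})-\bm y\|_2\le\delta$ and $\|\bm e\|_2\le\delta$, the right side is at most $2\delta/(\kappa\sqrt m)$.
\end{corollary}

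\begin{proof}
Combine \eqref{eq:main} with the triangle and Cauchy--Schwarz inequalities.
\end{proof}

\begin{corollary}[Benign noiseless landscape]
\label{cor:landscape}
Under the hypotheses of Theorem~\ref{thm:main}, let $\omega\ge1$ and $r\ge8\kappa^{-2}M^4(\omega+1)\log m$. With probability at least $1-e^{-cL}-\sqrt2\,m^{-\omega}$, every second-order critical point of $\bm V\mapsto\|\cA(\bm V\bm V^*-\Xs)\|_2^2$ on $\bbC^{n\times r}$ satisfies $\bm V\bm V^*=\Xs$.
\end{corollary}

\begin{proof}
McRae~\cite[Theorem~2]{mcrae2026} proves this conclusion for PSD measurement matrices under three conditions: \eqref{eq:main-l2} holds for all $\bm X=\bm V\bm V^*$, $m^{-1}\cA^*\cA(\Xs)\preceq B\bm I$, and $(r+2)\kappa^2>2B$. By \eqref{eq:parseval}, we can take $B=M^2\max_i|\bm a_i^*\xs|^2$. By Lemma~\ref{lem:moments} and a union bound, this exceeds $4M^4(\omega+1)\log m$ with probability at most $\sqrt2\,m^{-\omega}$.
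\end{proof}

\section{Proof of the Uniform Lower Isometry}
\label{sec:proof}

\subsection{Proof Overview}

We follow the scheme of Cand\`es and Li~\cite{candes2014}. An $\ell_1$ tangent bound controls $\HT$ by the residual $\|\cA(\bm H)\|_1/m$ and by $\tr(\HTp)$. A dual certificate controls $\tr(\HTp)$ by the residual and a small multiple of $\|\bm H\|_*$. Together these give \eqref{eq:main}.

Matrix concentration supplies the certificate and an $\ell_2$ tangent bound. To pass from $\ell_2$ to $\ell_1$, we must rule out that the energy of the tangent measurements sits in a few large entries. This is the one new step.

\subsection{Key Ingredient: A Uniform Tail Bound}

\begin{proposition}[Uniform tail bound]
\label{prop:tail}
Let $R\ge8M$. With probability at least $1-150n^2\exp(-M^2L/(4R^2))$, every unit vector $\bm h\in\bbC^n$ satisfies
\begin{equation}
\frac1m\sum_i\bigl(|\bm a_i^*\bm h|-R\bigr)_+^2\le\frac{400M^4}{R^2}.
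\label{eq:tail}
\end{equation}
\end{proposition}

This is a form of the uncertainty principle for frames studied by Lyubarskii and Vershynin~\cite{lyubarskii2010}. Besides the row-subset bound of~\cite{cai2026}, the closest result we know is due to Cherapanamjeri and Nelson~\cite{cherapanamjeri2022}. For Hadamard matrices with Gaussian masks, they prove uniform concentration of Lipschitz statistics of the coefficients when $L\gtrsim\log^5n$. Proposition~\ref{prop:tail} is only one-sided, but it applies to bounded masks and needs just $L\gtrsim\log n$ for constant $R$. Its proof is in Section~\ref{sec:tail}.

\subsection{An Explicit Certificate and Truncated Tangent Injectivity}

For a cutoff $K\ge2$, put
\begin{equation}
u_i=\bm a_i^*\xs,\qquad
\chi_i=\mathbf 1\{|u_i|\le K\},\qquad
\bm Y=\frac1m\sum_i\bigl(2-\chi_i|u_i|^2\bigr)\bm A_i.
\label{eq:certificate}
\end{equation}
The matrix $\bm Y$ is the CDP analogue of the certificate in~\cite{candes2014}. Its weights $2-\chi_i|u_i|^2$ have modulus at most $K^2$.

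\begin{proposition}[Truncated moments]
\label{prop:truncated}
Let $K\ge2$ and $\varepsilon=1000M^8/K^4$. With probability at least $1-8n\exp(-(M/K)^{12}L)$, we have
\begin{equation}
\|\bm Y-(\bm I-\Xs)\|_{\op}\le\varepsilon
\label{eq:Y}
\end{equation}
and, for every unit vector $\bm h\in\bbC^n$,
\begin{equation}
\frac1m\sum_i\chi_i\langle\bm A_i,\xs\bm h^*+\bm h\xs^*\rangle^2
\ge\|\xs\bm h^*+\bm h\xs^*\|_F^2-\varepsilon.
\label{eq:tangent-l2}
\end{equation}
\end{proposition}

The proof is in Section~\ref{sec:certificate}.

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose
\[
K=3000M^6,\qquad R=120KM^2,\qquad \beta=16KR=1920K^2M^2.
\]
With $\varepsilon$ as in Proposition~\ref{prop:truncated},
\begin{equation}
\varepsilon\le1,\qquad
2\beta M^2\varepsilon=\frac{3.84\cdot10^6M^{12}}{K^2}<\frac12.
\label{eq:constants}
\end{equation}
Let $2c=\min\{M^2/(4R^2),(M/K)^{12}\}$ and $C=10/c$. For $L\ge C\log n$, the conclusions of both propositions hold outside an event of probability at most
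\[
158n^2e^{-2cL}\le n^{10}e^{-2cL}\le e^{-cL}.
\]
The rest of the proof is deterministic.

\paragraph{The $\ell_1$ tangent bound}
We claim that
\begin{equation}
\|\bm G\|_*\le\frac\beta m\|\cA(\bm G)\|_1\qquad\text{for all }\bm G\in\tang.
\label{eq:tangent-l1}
\end{equation}
Write $\bm G=\xs\bm h^*+\bm h\xs^*\ne\bm0$. Adding an imaginary multiple of $\xs$ to $\bm h$ does not change $\bm G$, so we may assume that $\xs^*\bm h$ is real. After scaling, $\|\bm h\|_2=1$. Then $\|\bm G\|_*\le2$ and $\|\bm G\|_F^2=2+2(\xs^*\bm h)^2\ge2$.

Put $v_i=\bm a_i^*\bm h$ and $z_i=\langle\bm A_i,\bm G\rangle=2\operatorname{Re}(\overline{u_i}v_i)$, so that $\chi_i|z_i|\le2K|v_i|$. If $|v_i|\le2R$, then $\chi_i|z_i|\le4KR$. If $|v_i|>2R$, then $|v_i|\le2(|v_i|-R)$. In both cases,
\[
\chi_iz_i^2\le4KR|z_i|+16K^2(|v_i|-R)_+^2.
\]
Average over $i$, and use \eqref{eq:tangent-l2} on the left and \eqref{eq:tail} on the right:
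\[
1\le\frac{4KR}{m}\|\cA(\bm G)\|_1+\frac{6400K^2M^4}{R^2}.
\]
The last term equals $4/9$. Thus $\|\cA(\bm G)\|_1/m\ge1/(8KR)=2/\beta$, which proves \eqref{eq:tangent-l1}.

\paragraph{Combining the estimates}
Let $\bm X\succeq\bm0$, split $\bm H=\bm X-\Xs$ as in \eqref{eq:split}, and set $\rho=\|\cA(\bm H)\|_1/m$. By \eqref{eq:Y} and the bound on the weights of $\bm Y$,
\[
\tr(\HTp)=\langle\bm I-\Xs,\bm H\rangle
\le\langle\bm Y,\bm H\rangle+\varepsilon\|\bm H\|_*
\le K^2\rho+\varepsilon\|\bm H\|_*.
\]
Since $\|\HTp\|_*=\tr(\HTp)$, the bounds \eqref{eq:tangent-l1} and \eqref{eq:upper} give
\[
\|\HT\|_*\le\frac\beta m\|\cA(\bm H)-\cA(\HTp)\|_1
\le\beta\rho+\beta M^2\tr(\HTp).
\]
Using $\beta M^2\ge1$ and then \eqref{eq:constants}, we conclude that
\[
\|\bm H\|_*\le\beta\rho+2\beta M^2\tr(\HTp)
\le\beta(1+2M^2K^2)\rho+\tfrac12\|\bm H\|_*.
\]
This is \eqref{eq:main} with $\kappa^{-1}=2\beta(1+2M^2K^2)$. Finally, \eqref{eq:main-l2} follows from $\|\cA(\bm H)\|_1\le\sqrt m\,\|\cA(\bm H)\|_2$ and $\|\bm H\|_F\le\|\bm H\|_*$.
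\end{proof}

\section{Proof of the Uniform Tail Bound}
\label{sec:tail}

We now prove Proposition~\ref{prop:tail}. We build the vector $(\bm a_i^*\bm h)_i$ by adding one coordinate of $\bm h$ at a time. Each step reveals $L$ new mask entries. To first order, only one of these $L$ directions affects the tail energy, and we delete it. The deleted component typically has squared length $O(1)$, out of a total of order $L$. A union bound over all choices of the first $N$ coordinates raises the average cost of the first $N$ steps only to $O(\log n)$. Such averages suffice if the coordinates are taken in decreasing order of magnitude.

Sorting coordinates by size is a familiar device for matrices with random column signs~\cite{krahmerward2011}. Cherapanamjeri and Nelson~\cite{cherapanamjeri2022} group coordinates by size, condition on the mask entries of earlier groups, and take a union bound over sparse vectors. Restricting increments so that a potential has no first-order growth is standard in discrepancy theory; see, e.g.,~\cite{levy2017,bansal2022}. The idea of moving a random sample a short distance into a favorable convex set comes from Talagrand's convex distance inequality~\cite{talagrand1995}. We use no result from these papers.

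\subsection{Soft Thresholding and Discretization}

Let $\bm\Phi$ be the matrix with rows $\bm a_i^*$, and let $\bm\xi_j=(d_{1,j},\ldots,d_{L,j})^T\in\bbC^L$. The vectors $\bm\xi_j$ are independent. Define linear maps $\bm J_j:\bbC^L\to\bbC^m$ by $(\bm J_j\bm w)_{\ell k}=\overline{F_{jk}}\,w_\ell$. Since the rows of $\bm F$ are orthogonal,
\begin{equation}
\bm\Phi\bm h=\sum_jh_j\bm J_j\bm\xi_j,
\qquad
\frac1m\Bigl\|\sum_j\bm J_j\bm w_j\Bigr\|_2^2=\frac1L\sum_j\|\bm w_j\|_2^2
\quad\text{for all }\bm w_j\in\bbC^L.
\label{eq:orthogonality}
\end{equation}

Let $\psi(z)=(1-R/|z|)_+\,z$, with $\psi(0)=0$, and apply $\psi$ to vectors entrywise. Then $\|\psi(\bm b)\|_2$ is the Euclidean distance from $\bm b$ to the convex set $\{\bm b':\|\bm b'\|_\infty\le R\}$. It is therefore a convex, $1$-Lipschitz function of $\bm b$. With $\gamma=M^4/R^2$, the desired bound \eqref{eq:tail} becomes
\begin{equation}
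\|\psi(\bm\Phi\bm h)\|_2\le20\sqrt{\gamma m}.
\label{eq:tail-distance}
\end{equation}
For all $z,v\in\bbC$,
\begin{equation}
|\psi(z+v)|^2\le|\psi(z)|^2+2\operatorname{Re}\bigl(\overline{\psi(z)}\,v\bigr)
+|v|^2\,\mathbf 1\{|z|+|v|>R\}.
\label{eq:smooth}
\end{equation}
Indeed, both sides vanish when $|z|+|v|\le R$. Otherwise the right side is the squared distance from $z+v$ to $z-\psi(z)$, which is a point of the disc of radius $R$.

Let $\Lambda=(2n)^{-1/2}(\mathbb Z+\mathrm i\mathbb Z)$. The cells of the lattice $\Lambda^n\subset\bbC^n\cong\bbR^{2n}$ are cubes of diameter $1$. Every unit vector is thus a convex combination of lattice points of norm at most $2$. By convexity, it suffices to prove \eqref{eq:tail-distance} for all $\bm h\in\Lambda^n$ with $\|\bm h\|_2\le2$.

\subsection{A Corrected Walk}

A \emph{path} of length $N\le n$ is a sequence $(j_1,t_1),\ldots,(j_N,t_N)$ with distinct indices $j_s\in\{0,\ldots,n-1\}$ and values $t_s\in\Lambda$ satisfying $|t_s|\le2$. There are at most $(4\sqrt{2n}+1)^2\le50n$ such values, and hence at most $(50n^2)^N$ paths of length $N$.

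Along each path, define vectors $\bm b_s\in\bbC^m$ and $\bm p_s\in\bbC^L$ as follows. Start from $\bm b_0=\bm0$. At step $s$, let $\bm p_s$ be the orthogonal projection of $\bm\xi_{j_s}$ onto the complex span of the single vector $\bm J_{j_s}^*\psi(\bm b_{s-1})$, with $\bm p_s=\bm0$ if that vector is zero. Then set
\begin{equation}
\bm b_s=\bm b_{s-1}+t_s\bm J_{j_s}(\bm\xi_{j_s}-\bm p_s).
\label{eq:walk}
\end{equation}
The vectors $\bm b_s$ and $\bm p_s$ depend only on the first $s$ terms of the path and on $\bm\xi_{j_1},\ldots,\bm\xi_{j_s}$. By the choice of $\bm p_s$,
\begin{equation}
\psi(\bm b_{s-1})^*(\bm b_s-\bm b_{s-1})=0,
\qquad
\|\bm\xi_{j_s}-\bm p_s\|_2^2\le\|\bm\xi_{j_s}\|_2^2\le M^2L.
\label{eq:projection}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:tail}]
We show that the walk ends close to $\bm\Phi\bm h$ and that its endpoint has small tail energy.

\paragraph{The corrections are small along every path}
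Fix a path of length $N$. Given $\bm\xi_{j_1},\ldots,\bm\xi_{j_{s-1}}$, the vector $\bm p_s$ is the projection of the independent vector $\bm\xi_{j_s}$ onto a fixed subspace of dimension at most one. Lemma~\ref{lem:moments} therefore gives
\[
\bbE\bigl[\exp\bigl(\|\bm p_s\|_2^2/(4M^2)\bigr)\,\big|\,\bm\xi_{j_1},\ldots,\bm\xi_{j_{s-1}}\bigr]\le\sqrt2.
\]
By iterated conditioning and Markov's inequality, the bound
\begin{equation}
\sum_{s=1}^N\|\bm p_s\|_2^2\le\gamma LN
\label{eq:prefix}
\end{equation}
fails with probability at most $(\sqrt2\,e^{-\gamma L/(4M^2)})^N$. Put $\theta=50\sqrt2\,n^2e^{-\gamma L/(4M^2)}$. The probability that \eqref{eq:prefix} fails for some path of some length is at most
\[
\min\Bigl\{1,\sum_{N\ge1}\theta^N\Bigr\}\le2\theta\le150n^2e^{-M^2L/(4R^2)}.
\]
From now on, assume that \eqref{eq:prefix} holds for every path.

\paragraph{The walk ends close to $\bm\Phi\bm h$}
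Let $\bm h\in\Lambda^n$ with $\|\bm h\|_2\le2$; it may depend on the masks. List its coordinates as $t_s=h_{j_s}$ with $|t_1|\ge\cdots\ge|t_n|$, and set $t_{n+1}=0$. This defines a path of length $n$. Each initial segment is itself a path with the same vectors $\bm p_s$, so \eqref{eq:prefix} holds for all $N\le n$. By \eqref{eq:orthogonality}, \eqref{eq:walk}, and summation by parts,
\begin{align}
\frac1m\|\bm\Phi\bm h-\bm b_n\|_2^2
&=\frac1L\sum_{s=1}^n|t_s|^2\|\bm p_s\|_2^2
=\frac1L\sum_{N=1}^n\bigl(|t_N|^2-|t_{N+1}|^2\bigr)\sum_{s=1}^N\|\bm p_s\|_2^2\notag\\
&\le\gamma\sum_{N=1}^nN\bigl(|t_N|^2-|t_{N+1}|^2\bigr)
=\gamma\|\bm h\|_2^2\le4\gamma.
\label{eq:close}
\end{align}

\paragraph{The endpoint has small tail energy}
Fix $s$, and let $z$ and $v$ be the $(\ell,k)$ entries of $\bm b_{s-1}$ and $\bm b_s-\bm b_{s-1}$. Then $|v|\le|t_s|(M+|p_{s,\ell}|)$, where $p_{s,\ell}$ is the $\ell$-th entry of $\bm p_s$. We claim that
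\begin{equation}
|v|^2\,\mathbf 1\{|z|+|v|>R\}
\le|t_s|^2\Bigl(4|p_{s,\ell}|^2+\frac{16M^2|z|^2}{R^2}\Bigr).
\label{eq:remainder}
\end{equation}
If $|p_{s,\ell}|>M$, the first term on the right already bounds $|v|^2$. Otherwise $|v|\le2M|t_s|\le4M\le R/2$. The indicator then vanishes unless $|z|>R/2$, and in that case the second term bounds $|v|^2$.

Average \eqref{eq:smooth} over $(\ell,k)$. The linear terms sum to zero by \eqref{eq:projection}. Moreover, \eqref{eq:orthogonality} and \eqref{eq:projection} give $\|\bm b_{s-1}\|_2^2/m\le M^2\|\bm h\|_2^2\le4M^2$. Hence \eqref{eq:remainder} yields
\[
\frac1m\|\psi(\bm b_s)\|_2^2-\frac1m\|\psi(\bm b_{s-1})\|_2^2
\le|t_s|^2\Bigl(\frac{4\|\bm p_s\|_2^2}{L}+64\gamma\Bigr).
\]
Summing over $s$ and using \eqref{eq:close}, we obtain $\|\psi(\bm b_n)\|_2^2/m\le16\gamma+256\gamma=272\gamma$. The Lipschitz property now gives
\[
\|\psi(\bm\Phi\bm h)\|_2
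\le\|\psi(\bm b_n)\|_2+\|\bm\Phi\bm h-\bm b_n\|_2
\le(\sqrt{272}+2)\sqrt{\gamma m}
\le20\sqrt{\gamma m},
\]
which is \eqref{eq:tail-distance}.
\end{proof}

\section{Verification of the Dual Certificate}
\label{sec:certificate}

It remains to prove Proposition~\ref{prop:truncated}. The techniques here are known. The fourth-moment identity below is from~\cite[Lemma~3.1]{candes2015}, matrix concentration across masks appears in~\cite{candes2015,gross2017}, and a truncation level independent of $n$ is used in~\cite{huangli2026}.

We use the matrix Hoeffding inequality~\cite[Theorem~1.3]{tropp2012} in the following form. If $\bm S_1,\ldots,\bm S_L$ are independent, centered, real symmetric $2n\times2n$ matrices with $\|\bm S_\ell\|_{\op}\le B$ almost surely, then, for $t>0$,
\begin{equation}
\mathbb P\Bigl\{\Bigl\|\frac1L\sum_{\ell=1}^L\bm S_\ell\Bigr\|_{\op}\ge t\Bigr\}
\le4n\exp\Bigl(-\frac{Lt^2}{8B^2}\Bigr).
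\label{eq:hoeffding}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:truncated}]
Write $v_i=\bm a_i^*\bm h$ and $\bm G=\xs\bm h^*+\bm h\xs^*$. Consider two real quadratic forms in $\bm h\in\bbC^n\cong\bbR^{2n}$:
\[
Q_1(\bm h)=\frac1m\sum_i\bigl(2-\chi_i|u_i|^2\bigr)|v_i|^2,
\qquad
Q_2(\bm h)=\frac1m\sum_i\chi_i\bigl(2\operatorname{Re}(\overline{u_i}v_i)\bigr)^2.
\]
The first is $\bm h^*\bm Y\bm h$, and the second is the left side of \eqref{eq:tangent-l2}. Below, $\|\bm h\|_2=1$.

\paragraph{Means without truncation}
The entries $a_j$ of a measurement vector are independent, with $\bbE a_j=\bbE a_j^2=0$, $\bbE|a_j|^2=1$, and $\bbE|a_j|^4=2$. Hence $\bbE|v_i|^2=1$ and
$\bbE\,\overline{a_p}a_q\overline{a_{p'}}a_{q'}=\delta_{pq}\delta_{p'q'}+\delta_{pq'}\delta_{p'q}$. For Hermitian $\bm U$ and $\bm W$, this gives
\[
\bbE\langle\bm A_i,\bm U\rangle\langle\bm A_i,\bm W\rangle
=\tr(\bm U\bm W)+\tr(\bm U)\tr(\bm W).
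\]
Take $(\bm U,\bm W)=(\Xs,\bm h\bm h^*)$ and $(\bm U,\bm W)=(\bm G,\bm G)$. If every $\chi_i$ were replaced by $1$, the means of $Q_1(\bm h)$ and $Q_2(\bm h)$ would be, respectively,
\begin{equation}
\bm h^*(\bm I-\Xs)\bm h
\qquad\text{and}\qquad
\|\bm G\|_F^2+(\tr\bm G)^2.
\label{eq:means}
\end{equation}

\paragraph{Truncation bias}
By H\"older's inequality and Lemma~\ref{lem:moments}, the factors $\chi_i$ change either mean by at most
\[
\max_i4\,\bbE\bigl[(1-\chi_i)|u_i|^2|v_i|^2\bigr]
\le\frac4{K^4}\max_i\bbE\bigl[|u_i|^6|v_i|^2\bigr]
\le\frac{420M^8}{K^4}\le\frac\varepsilon2.
\]

\paragraph{Concentration}
Each of $Q_1$ and $Q_2$ is an average of $L$ independent quadratic forms, one for each mask. By \eqref{eq:parseval}, the $\ell$-th form has modulus at most $4K^2n^{-1}\sum_k|v_{\ell k}|^2\le4K^2M^2$ on the unit sphere. Apply \eqref{eq:hoeffding} to the centered matrices of these forms, with $B=8K^2M^2$ and $t=\varepsilon/2$. Since $t^2/(8B^2)\ge(M/K)^{12}$, both $Q_1$ and $Q_2$ are within $\varepsilon/2$ of their means on the whole unit sphere, except with probability at most $8n\exp(-(M/K)^{12}L)$. They are then within $\varepsilon$ of the quantities in \eqref{eq:means}, which proves \eqref{eq:Y} and \eqref{eq:tangent-l2}.
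\end{proof}

\section{Discussion and Conclusion}
\label{sec:discussion}

With $O(\log n)$ masks, coded diffraction patterns satisfy the same lower isometry as Gaussian measurements, up to a constant depending on the mask bound. Once Proposition~\ref{prop:tail} is available, the two models can be treated by the same argument. We used only $|F_{jk}|=1$ and $\bm F\bm F^*=n\bm I$, so the results also hold for multidimensional Fourier transforms and for Hadamard matrices.

Three limitations remain. First, our constants are polynomial in $M$ but large, and the required number of masks depends on $M$ less favorably than in the noiseless theorem of~\cite{huangli2026}. Second, as in~\cite{cai2026,huangli2026}, the signal is fixed in advance. Proposition~\ref{prop:tail} does not involve $\xs$, so a version of Proposition~\ref{prop:truncated} that is uniform in $\xs$ would give stability for all signals at once. Third, Corollary~\ref{cor:landscape} does not settle whether the landscape is benign at factor width one, a question raised in~\cite{cai2026}.

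\end{document}
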